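# The exact number of attractors of a pendulum suspended on a rapidly forced Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the global dynamics of a pendulum suspended on a Duffing oscillator forced with amplitude $f$ and frequency $\mu$. The mass ratio, the positive damping coefficients and the hardening of the spring are arbitrary. For large $\mu$, with $f/\mu$ bounded and away from an explicit discrete set of thresholds, we prove that every solution of the full equations converges to one of finitely many hyperbolic periodic orbits, and we list them all. The attractors are the hanging, inverted or tilted pendulum and pairs of $1:n$ rotations with odd $n$. Their number is given by an exact formula and grows logarithmically with $f/\mu$. Each rotation is reached with probability of order $\mu^{-1/2}$. We also give an explicit region, extending over all frequencies, in which the attractor is unique.

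## 1. Introduction

A pendulum with a vibrating pivot is a standard example of a simple system with many coexisting motions. Stephenson [1] and Kapitza [2] showed that fast vibration stabilizes the inverted position. Vibration can also maintain a rotation [3], and rotating orbits were mapped numerically by Clifford and Bishop [4]. Horton et al. [5] found the threshold of the $1:1$ rotation when the frequency is large and the forcing is proportional to it. Wright et al. [6] calculated thresholds of subharmonic solutions and gave conditions under which the hanging position attracts almost every orbit. When several attractors coexist, their evidence that the list is finite and complete is numerical. In [1,2,4–6] the motion of the pivot is prescribed.

The general tool for weakly perturbed rotations is the theory of passage through resonance. Morozov and Shilnikov [7] described the resonance zones of forced, weakly dissipative systems with one degree of freedom. Capture into resonance, and the square-root law for its probability, are surveyed by Neishtadt [8]. We borrow the reduction to a pendulum with constant torque from this theory.

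If the pendulum hangs on an oscillator, it acts back on its pivot and can serve as a tuned mass absorber. The resonances of such systems have been studied by harmonic balance and averaging, for linear [9,10] and non-linear [11] springs. Recent work on movable bases includes an averaged analysis of the $1:1$ rotation [12] and simulations of the inverted position [13].

Brzeski, Perlikowski, Yanchuk and Kapitaniak [14] computed a two-parameter bifurcation diagram for the pendulum on a Duffing oscillator and marked the areas with few coexisting attractors. The probabilities of reaching these attractors were later estimated by random sampling [15]. Neither continuation nor sampling can show that no attractor has been missed. We know of no proof that the list is complete in any multistable range of this system.

Here we give such a proof for high frequencies and all initial conditions. The coupling between the pendulum and the oscillator is not assumed to be weak, and it changes the answer. With a prescribed pivot, only the $1:1$ rotation is resonant at leading order in this scaling. For any positive mass ratio, we find that every odd $1:n$ rotation has a finite threshold. The frequency above which the classification holds is not computed, so we complement it with an explicit uniqueness criterion valid at every frequency.

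Section 2 introduces the equations and an energy bound. Section 3 contains the uniqueness criterion. The main result, Theorem 2, is stated and proved in Section 4. In Section 5 we count the attractors and estimate their basins. Section 6 gives the conclusions.

## 2. Model of the system

Let $x$ be the vertical displacement of the oscillator and $\gamma$ (mod $2\pi$) the angle of the pendulum. We consider

$$
\begin{aligned}
&\ddot x-ab(\ddot\gamma\sin\gamma+\dot\gamma^2\cos\gamma)+x+\alpha x^3+d_1\dot x=f\cos\mu\tau,\\
&\ddot\gamma-b^{-1}\ddot x\sin\gamma+\kappa\sin\gamma+d_2\dot\gamma=0 .
\end{aligned}\tag{1}
$$

Here $a\in(0,1)$ is the pendulum's share of the total mass, $b,d_1,d_2,\kappa>0$ and $\alpha\ge0$. The coefficient $\kappa$ allows arbitrary tuning. The system of [14,15] has

$$
a=0.091,\quad b=3.33,\quad \alpha=0.031,\quad d_1=0.132,\quad d_2=0.02,\quad\kappa=1. \tag{2}
$$

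A periodic orbit means an orbit of the time-$2\pi/\mu$ map. A $1:n$ rotation is a periodic orbit with $\gamma(\tau+2\pi n/\mu)=\gamma(\tau)\pm2\pi$. Put

$$
X=\frac xb,\quad \beta=\alpha b^2,\quad U(X)=\frac{X^2}2+\frac{\beta X^4}4,\quad F=\frac f{b\mu},\quad \varepsilon=\nu^2=\frac1\mu,\quad s=\mu\tau .
$$

Relative to the centre of mass, the inertia of the pendulum is proportional to $1-a\sin^2\gamma$. We make it constant by introducing the angle

$$
\theta=\frac1\ell\int_0^\gamma\sqrt{1-a\sin^2u}\,du,\qquad \ell=\frac2\pi\mathbf E(a).
$$

We write $\mathbf K(a),\mathbf E(a)$ for the complete elliptic integrals with parameter $a$. The function $h(\theta)=\cos\gamma(\theta)$ is analytic and even, and $h(\theta+\pi)=-h(\theta)$. Hence

$$
h(\theta)=\sum_{n\ \mathrm{odd}}h_n\cos n\theta. \tag{3}
$$

The position of the centre of mass, with its forced vibration removed, is

$$
y=X+e,\qquad e=ah(\theta)+\varepsilon F\cos s .
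$$

Primes on $h$ and $\gamma$ denote $d/d\theta$. Since $\ddot\gamma+a\ddot h\sin\gamma=\ell^2\ddot\theta/\gamma'$, system (1) is equivalent to

$$
\begin{aligned}
\ddot y&=-d_1\dot X-U'(X),\\
\ell^2\ddot\theta&=h'\,[\kappa+U'(X)+d_1\dot X-F\mu\cos s]-d_2\gamma'^2\dot\theta ,
\end{aligned}\tag{4}
$$

where $\dot X=\dot y-ah'\dot\theta+F\sin s$. The total damping coefficient of $\dot\theta$ is $D(\theta)=ad_1h'^2+d_2\gamma'^2$. Its mean over $\theta$ is

$$
\bar D=\frac{2\ell}{\pi}\big[d_1(\mathbf K(a)-\mathbf E(a))+d_2\mathbf K(a)\big]. \tag{5}
$$

With $q=\dot y-d_1e$, the first equation of (4) takes a form free of $\dot\theta$:

$$
\dot y=q+d_1e,\qquad \dot q=-d_1\dot y-U'(y-e). \tag{6}
$$

The positive constants $c,C$, and those in $O(\cdot)$, may change from line to line. They are uniform for bounded $F$ and for $\mu$ bounded away from zero. We measure the state by

$$
G=1+\dot y^2+U(y),\qquad H=G+\dot\theta^2 .
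$$

At arguments $y+O(1)$ we have $U^{(k)}=O(G^{1-k/4})$ for $k=1,2,3$, and $yU''=O(G^{3/4})$.

**Lemma 1.** *There is a function $\mathcal E$ with $cH-C\le\mathcal E\le CH$ and*

$$
\dot{\mathcal E}\le-cH+C-aF\mu\,\dot h\cos s. \tag{7}
$$

*All solutions exist for $\tau\ge0$ and satisfy $H(\tau)\le C\,(H(0)\exp(-c\tau)+1+\mu^2)$.*

*Proof.* Let $E=\frac12\dot y^2+\frac12a\ell^2\dot\theta^2+U(X)$ and $Z=yq+\frac12d_1y^2$. From (4), (6) and $yU'(y)\ge2U(y)$,

$$
\begin{aligned}
\dot E&=-d_1\dot X^2-ad_2\dot\gamma^2-aF\mu\dot h\cos s+a\kappa\dot h+F(d_1\dot X+U'(X))\sin s,\\
\dot Z&=q\dot y-yU'(X)\le\dot y^2-2U(y)+CG^{3/4}.
\end{aligned}
$$

The last two terms of $\dot E$ are $O(H^{3/4})$. Also $d_1\dot X^2+ad_2\dot\gamma^2\ge c(\dot y^2+\dot\theta^2)-C$ and $Z=O(G)$. So $\mathcal E=E+\lambda Z$ has the stated properties for a small fixed $\lambda\in(0,d_1/2)$. The last term of (7) is $O(\mu H^{1/2})$, and Young's and Gronwall's inequalities give the bound on $H$. ∎

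## 3. Global stability of pendulum

Our convergence proofs end with the following form of Lyapunov's method. Its second half is the classical inertia argument, cf. [16].

**Lemma 2.** *Let a smooth time-periodic system have constant solutions $w_1,\dots,w_k$ in the interior of a compact set $K$. Let $L(w,\tau)$ be smooth, with the same period, and suppose that $\nabla L(w_j,\tau)=0$ and*

$$
\dot L\le-c\min_j|w-w_j|^2\quad\text{on }K. \tag{8}
$$

*Then every solution that remains in $K$ tends to some $w_j$. Each $w_j$ is hyperbolic. The number of its multipliers outside the unit circle equals the number of negative eigenvalues of $\nabla^2L(w_j,0)$.*

*Proof.* Along such a solution, $\min_j|w-w_j|^2$ is integrable and Lipschitz in time, so it tends to zero.

The function $L(w_j,\tau)$ is periodic and non-increasing, hence constant. Let $Q$ be the Hessian form of $L(\cdot,0)$ at $w_j$, extended to a Hermitian form, and let $M$ be the monodromy matrix. The quadratic terms of (8) give $Q(Mu)<Q(u)$ for $u\ne0$. This excludes multipliers of modulus one. Iterating forwards shows that $Q$ is positive definite on the stable subspace. Iterating backwards shows that it is negative definite on the unstable subspace. ∎

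**Theorem 1.** *Assume $a(d_1+2d_2)^2<2d_1d_2$. Let $X_0$ be a $2\pi/\mu$-periodic solution of $\ddot X_0+d_1\dot X_0+U'(X_0)=(f/b)\cos\mu\tau$ such that, for all $\tau$,*

$$
4\beta\dot X_0^2<d_1^2,\qquad \ddot X_0^2<d_2^2(\kappa-\ddot X_0). \tag{9}
$$

*Then every solution of (1) tends to $(x,\gamma)=(bX_0,0)$ or $(bX_0,\pi)$. The first is asymptotically stable and attracts almost every initial condition.*

*Proof.* Put $\xi=X-X_0$ and $\Psi(\xi,\tau)=U(X_0+\xi)-U(X_0)-U'(X_0)\xi$. Define

$$
\begin{aligned}
L={}&\tfrac12\dot\xi^2-a\dot\xi\dot\gamma\sin\gamma+\tfrac a2\dot\gamma^2+\Psi+a(\kappa+\tfrac12d_2^2)(1-\cos\gamma)\\
&+\tfrac{d_1}2\xi(\dot\xi-a\dot\gamma\sin\gamma)+\tfrac{d_1^2}4\xi^2+\tfrac{ad_2}2(\dot\gamma-\dot\xi\sin\gamma)\sin\gamma .
\end{aligned}
$$

Differentiation along (1) gives

$$
\begin{aligned}
-2\dot L={}&\big[d_1\dot\xi^2+a(d_1+2d_2\cos\gamma)\dot\xi\dot\gamma\sin\gamma+ad_2(1-\cos\gamma)\dot\gamma^2\big]\\
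&+a\big[d_2\dot\gamma^2-2\ddot X_0\dot\gamma\sin\gamma+d_2(\kappa-\ddot X_0)\sin^2\gamma\big]+\big[d_1\xi\Psi_\xi-2\Psi_\tau\big].
\end{aligned}
$$

Since $1-\cos\gamma\ge\frac12\sin^2\gamma$, the first bracket dominates a quadratic form in $(\dot\xi,\dot\gamma\sin\gamma)$. This form is positive definite by the assumption on $a$. The second bracket is positive definite in $(\dot\gamma,\sin\gamma)$ by (9).

For the third bracket put $u=3X_0+\xi$. Then

$$
\xi\Psi_\xi=\xi^2\big[1+\tfrac\beta4u^2+\tfrac{3\beta}4(X_0+\xi)^2\big],\qquad \Psi_\tau=\beta\dot X_0u\,\xi^2 .
$$

As $\sqrt\beta|u|\le1+\beta u^2/4$, this bracket is at least $(d_1-2\sqrt\beta|\dot X_0|)\xi^2$. Altogether,

$$
\dot L\le-c(\xi^2+\dot\xi^2+\dot\gamma^2+\sin^2\gamma).
$$

Solutions are bounded by Lemma 1, so Lemma 2 applies. The Hessian of $L$ is positive definite at $\gamma=0$ and has one negative eigenvalue at $\gamma=\pi$. The latter solution is therefore a saddle, and its stable manifold has measure zero. ∎

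**Corollary 1.** *For the parameters (2) and any $\mu>0$, the hanging pendulum is the only attractor whenever*

$$
f\max(1,\mu^2)\le0.065\sqrt{(1-\mu^2)^2+d_1^2\mu^2}. \tag{10}
$$

*Proof.* The assumption on $a$ holds because $a(d_1+2d_2)^2<0.0027$ and $2d_1d_2=0.00528$. By (10), the periodic response $x_l$ of the linear oscillator and its first two derivatives are bounded by $0.065$.

The impulse response $k$ of this oscillator and its derivative have $L^1$ norms at most $2/(d_1\sqrt{1-d_1^2/4})<16$. Hence $r\mapsto-\alpha\,k*(x_l+r)^3$ is a contraction on the periodic functions with $|r|\le10^{-3}$. Its fixed point satisfies $|r|,|\dot r|<1.5\cdot10^{-4}$, and the differential equation gives $|\ddot r|<2\cdot10^{-4}$. For $X_0=(x_l+r)/b$ we obtain $|\dot X_0|,|\ddot X_0|<0.0196$, which implies (9). ∎

To first order in $d_2$, the tip of the $2:1$ tongue lies where $\ddot X_0$ has amplitude $2d_2\sqrt\kappa$. At that point the criterion loses a factor of about two.

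There is also a simple bound on rotation. The mechanical energy changes at the rate

$$
\frac fb\dot X\cos s-d_1\dot X^2-ad_2\dot\gamma^2\le\frac{f^2\cos^2s}{4b^2d_1}-ad_2\dot\gamma^2 .
$$

Averaging over a period shows that a $1:1$ rotation requires $f\ge b\mu\sqrt{8ad_1d_2}$. For (2) this gives $f>0.145\mu$.

Two folds quoted in [14] conflict with these bounds: the $2:1$ oscillation at $(f,\mu)=(0.043,1.9)$ and the $1:1$ rotation at $(0.147,2.25)$. They cannot occur for the printed parameters and may be misprints.

## 4. Two parameters classification

Using (3) and (5), define the thresholds

$$
F_n=\frac{2\bar D}{n^2|h_n|}\quad(n\text{ odd}),\qquad F_I=\sqrt{2\kappa},\qquad
F_T=\begin{cases}F_I,&a\le\frac14,\\[2pt] \Big(\frac{32\kappa}{3\sqrt3}\sqrt{a(1-a)^3}\Big)^{1/2},&a>\frac14 .\end{cases}
\tag{11}
$$

Each corresponds to a ray $f=bF\mu$ in the plane $(f,\mu)$. Section 4.4 shows, independently of the dynamics, that $h_n\ne0$ for every odd $n$ and that $F_n\to\infty$. We also need the potential

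$$
W=-\kappa\cos\gamma+\frac{F^2\sin^2\gamma}{4(1-a\sin^2\gamma)} .
$$

**Theorem 2.** *Fix $a,b,\alpha,d_1,d_2,\kappa$ and a compact set $\mathcal F\subset[0,\infty)$ containing none of the thresholds (11). There is $\mu_0$ such that, for $\mu\ge\mu_0$ and $F=f/(b\mu)\in\mathcal F$, every solution of (1) converges to a periodic orbit. The periodic orbits are all hyperbolic, and they are exactly the following.*

*(a) One oscillatory solution of period $2\pi/\mu$ for each critical point of $W$, with $\gamma$ within $O(1/\mu)$ of that point. The stable ones are the hanging state $\gamma\equiv0$ for every $F$, two tilted states if $F_T<F<F_I$, and the inverted state $\gamma\equiv\pi$ if $F>F_I$.*

*(b) One stable and one unstable $1:n$ rotation in each direction, for each odd $n$ with $F_n<F$.*

*Each unstable orbit has exactly one multiplier outside the unit circle.*

Section 4.1 divides all solutions into two classes, which are treated in Sections 4.2 and 4.3. Throughout, $\mu$ is large. All estimates are locally uniform in $F$ away from the thresholds, so one $\mu_0$ serves for all of $\mathcal F$.

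### 4.1. Slow and fast motions

Lemma 1 allows energies of order $\mu^2$. At such energies the spring force can exceed the excitation, and the two subsystems can exchange energy strongly. We first show that this does not persist. Put $v=\varepsilon\dot\theta$.

**Lemma 3.** *Consider solutions with $H\le C\mu^2$ for $\tau\ge\tau_0$. There is $\delta>0$, independent of $\mu$, such that each of them is of one of two types:*

*(S) eventually $H=O(1)$;*

*(R) eventually $G=O(1)$ and $\delta\le|v|\le C$.*

*In case (R), if $G(\tau_0)=O(1)$, the bounds hold for all $\tau\ge\tau_0$.*

*Proof.* We have $v=O(1)$ and $\ell^2\ddot\theta=-F\mu h'\cos s+O(H^{3/4})$. We construct one decreasing function for small $|v|$ and another for large $|v|$, and then combine them.

*Step 1: slow pendulum.* Let

$$
B=aF\dot h\sin s+\varepsilon aFh''\dot\theta^2\cos s+\frac{aF^2}{2\ell^2}h'^2\sin^2s=O(H^{1/2}).
$$

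The derivative of the first term is

$$
aF\mu\dot h\cos s+aFh''\dot\theta^2\sin s-a\ell^{-2}F^2\mu h'^2\sin s\cos s+O(H^{3/4}).
$$

Differentiating the factors $\cos s$ and $\sin^2s$ in the other two terms of $B$ cancels the second and third summands. The remaining derivatives are $O(\varepsilon|\dot\theta|^3+\varepsilon|\dot\theta\ddot\theta|+|\dot\theta|)$. Thus

$$
\dot B=aF\mu\dot h\cos s+O(|v|H+H^{3/4}).
$$

The function $\mathcal H=\mathcal E+B$ satisfies $cH-C\le\mathcal H\le CH$. By (7), for a small fixed $\delta$,

$$
\dot{\mathcal H}\le-c\mathcal H+C\qquad\text{when }|v|\le4\delta. \tag{12}
$$

*Step 2: fast pendulum.* By (6),

$$
\frac d{d\tau}\Big(\frac{q^2}2+U(y)\Big)=-d_1\dot y^2+ah\,qU''(y)+O(G^{3/4}+\varepsilon G).
$$

Choose a smooth bounded function $\chi$ with $\chi(v)=1/v$ for $|v|\ge\delta$. Let $\tilde h$ be a periodic primitive of $h$, and set

$$
A=-\varepsilon a\chi(v)\tilde h(\theta)\,qU''(y)=O(\varepsilon G).
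$$

We have $\dot v=O(\mu^{1/2})$ and $\frac d{d\tau}(qU'')=O(G^{5/4})=O(\mu^{1/2}G)$. For $|v|\ge\delta$ it follows that $\dot A=-ah\,qU''+O(\nu G)$. Therefore $\mathcal G=\frac12q^2+U(y)+\lambda Z+A$ satisfies $cG-C\le\mathcal G\le CG$ and

$$
\dot{\mathcal G}\le-c\mathcal G+C\qquad\text{when }|v|\ge\delta. \tag{13}
$$

*Step 3: combination.* With $\Lambda=\frac12a\ell^2\delta^2\mu^2$, the definitions give

$$
\mathcal H-\mathcal G=\Lambda\,(v^2/\delta^2+O(\nu)). \tag{14}
$$

In particular, $\mathcal H\le10\Lambda$ implies $|v|\le4\delta$. If $\mathcal H\le9\Lambda$ at some time, then (12) applies from that time on and gives (S).

Otherwise $\mathcal H>9\Lambda$ for all $\tau\ge\tau_0$. Put $\mathcal M=\min(\mathcal G,\mathcal H-4\Lambda)$. By (14), inequality (13) applies wherever $\mathcal G$ attains this minimum, and (12) applies wherever $\mathcal H-4\Lambda$ does. Hence $\dot{\mathcal M}\le-c\mathcal M+C$ almost everywhere.

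It follows that $\mathcal M=O(1)$ eventually, and from $\tau_0$ on if $G(\tau_0)=O(1)$. Since $\mathcal H-4\Lambda>5\Lambda$, the minimum is then $\mathcal G$. This gives $G=O(1)$ and, by (14), $|v|\ge\delta$. ∎

Averaging alone controls solutions only for finite times. The next lemma gives convergence. It is a version of the persistence of gradient-like dynamics, cf. [17], which allows the unperturbed field to grow as $\varepsilon\to0$.

**Lemma 4.** *Consider $\dot w=\Phi_\varepsilon(w)+\phi_\varepsilon(w,\tau)$ on a fixed neighbourhood of a compact set $K$, with $\phi_\varepsilon$ periodic in $\tau$. Let $w_1,\dots,w_k$ be zeros of $\Phi_\varepsilon$ in the interior of $K$, independent of $\varepsilon$. Assume, with norms taken in $w$ and uniformly in $\tau$, that:*

*(i) there are functions $L_\varepsilon(w)$, bounded in $C^2$ and critical at each $w_j$, which satisfy (8) for the field $\Phi_\varepsilon$ on that neighbourhood, with $c$ independent of $\varepsilon$;*

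*(ii) $\|\phi_\varepsilon\|_{C^1}\to0$;*

*(iii) the full system has solutions $w_j+\sigma_j(\tau)$, with the period of $\phi_\varepsilon$, such that $(1+\|\Phi_\varepsilon\|_{C^2})\max|\sigma_j|\to0$.*

*Then, for small $\varepsilon$, the conclusions of Lemma 2 hold for these periodic solutions.*

*Proof.* Take fixed cut-off functions $\chi_j$ with disjoint supports, equal to one near $w_j$. Substitute $w=u+\sigma$, where $\sigma=\sum_j\chi_j(u)\sigma_j(\tau)$. Then

$$
\dot u=(1+\partial_u\sigma)^{-1}\big[\Phi_\varepsilon(u+\sigma)+\phi_\varepsilon(u+\sigma,\tau)-\partial_\tau\sigma\big]=\Phi_\varepsilon(u)+\tilde\phi(u,\tau).
$$

The equation for $\sigma_j$ shows that $\dot\sigma_j\to0$. Hence (ii) and (iii) give $\|\tilde\phi\|_{C^1}\to0$. By construction, $\tilde\phi(w_j,\tau)=0$. So $|\nabla L_\varepsilon\cdot\tilde\phi|\le o(1)\min_j|u-w_j|^2$, and (8) holds for the full system with $c/2$. ∎

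### 4.2. Oscillatory solutions in plane $(f,\mu)$

Consider a solution of type (S), and replace $\dot\theta$ by $\omega=\dot\theta+\ell^{-2}Fh'\sin s$. The large term in (4) disappears:

$$
\dot\theta=\omega-\ell^{-2}Fh'\sin s,\qquad
\ell^2\dot\omega=Fh''\dot\theta\sin s+h'[\kappa+U'(X)+d_1\dot X]-d_2\gamma'^2\dot\theta .
$$

The vector $w=(y,\dot y,\theta,\omega)$ eventually stays in a compact set independent of $\mu$. It obeys a system whose right side is smooth in $(w,s,\varepsilon)$ and $2\pi$-periodic in $s$. The usual averaging substitution, which is $O(\varepsilon)$-close to the identity, gives $\dot w=\Phi(w)+O(\varepsilon)$ in $C^1$. Here $\Phi$ is the mean over $s$ at $\varepsilon=0$.

The mean of $Fh''\dot\theta\sin s$ is $-F^2h'h''/(2\ell^2)$, and $W=-\kappa h+F^2h'^2/(4\ell^2)$. In the coordinates $z=(y,\sqrt a\,\ell\theta)$, the averaged system is therefore

$$
\ddot z+\Gamma(z)\dot z+\nabla\Pi=0,\qquad \Pi=U(y-ah)+aW .
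$$

The symmetric matrix $\Gamma$ is positive definite, because $\dot z\cdot\Gamma\dot z=d_1(\dot y-a\dot h)^2+ad_2\dot\gamma^2$.

The critical points of $\Pi$ satisfy $y=ah$ and

$$
0=\frac{dW}{d\gamma}=\sin\gamma\Big[\kappa-\frac{F^2}2\,m(-\cos\gamma)\Big],\qquad m(u)=\frac u{(1-a+au^2)^2}.
$$

We have $m(0)=0$ and $m(1)=1$, and $m'$ has the sign of $1-a-3au^2$. For $a\le\frac14$, the function $m$ increases on $[0,1]$. For $a>\frac14$, it has one interior maximum, equal to $2\kappa/F_T^2$. The critical points of $W$ are thus as follows.

| Range | Minima | Maxima |
|---|---|---|
| $F<F_T$ | $0$ | $\pi$ |
| $F_T<F<F_I$ | $0$ and a tilted pair | $\pi$ and a tilted pair |
| $F>F_I$ | $0$ and $\pi$ | a tilted pair |

All are non-degenerate. The displacement over one period, divided by $2\pi\varepsilon$, equals $\Phi+O(\varepsilon)$ in $C^1$. The implicit function theorem gives a locally unique periodic solution within $O(\varepsilon)$ of each equilibrium. By the symmetry $\gamma\to-\gamma$, those near $0$ and $\pi$ have constant $\gamma$.

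For a small fixed $\lambda_1>0$, let $L=\frac12|\dot z|^2+\Pi+\lambda_1\dot z\cdot\nabla\Pi$. On a fixed neighbourhood of our compact set, along the averaged system,

$$
\dot L=-\dot z\cdot\Gamma\dot z-\lambda_1|\nabla\Pi|^2+\lambda_1\dot z\cdot(\nabla^2\Pi\,\dot z-\Gamma\nabla\Pi)\le-c(|\dot z|^2+|\nabla\Pi|^2).
$$

The Hessian of $L$ is positive definite at minima of $W$ and has one negative eigenvalue at maxima. By Lemma 4, the orbits in Theorem 2(a) have the stated stability, and every solution of type (S) converges to one of them.

### 4.3. Rotation in plane $(f,\mu)$

Consider a solution of type (R), from the time when its bounds hold. By symmetry we may take $v\ge\delta$. Put $d=\bar D/\ell^2$, and let $r(v)$ be the distance from $v$ to the set $\{1,\frac13,\frac15,\dots\}$.

**Lemma 5.** *There are constants $R,T_1$, independent of $\mu$, such that the set of times with $r\ge(R+1)\nu$ is bounded and has measure at most $T_1$. In particular, eventually $|v-1/n|<(R+1)\nu$ for a single odd $n\le2/\delta$.*

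*Proof.* Since $G=O(1)$, equation (4) gives

$$
\dot v=-\ell^{-2}[Fh'(\theta)\cos s+D(\theta)v]+O(\varepsilon). \tag{15}
$$

Define

$$
\ell^2S=\frac F2\sum_{k\ \mathrm{odd}}kh_k\Big[\frac{\cos(k\theta+s)}{kv+1}+\frac{\cos(k\theta-s)}{kv-1}\Big]+\int_0^\theta(D-\bar D).
$$

Since $|kv\pm1|\ge kr$, we have $S=O(1/r)$ and $\partial_vS=O(1/r^2)$. Moreover, $(\partial_s+v\partial_\theta)S=\ell^{-2}[Fh'\cos s+(D-\bar D)v]$. Hence

$$
\frac d{d\tau}(v+\varepsilon S)=-d\,v+O(\varepsilon/r^2).
$$

Call the components of $\{r\ge R\nu\}$ that meet $[\delta,\infty)$ *gaps*. Their number is bounded independently of $\mu$. If $R$ is a large constant, then in a gap the last derivative is at most $-d\delta/2$, and $|\varepsilon S|<\nu/2$. While $v$ stays in a gap,

$$
v(\tau_2)<v(\tau_1)+\nu-\tfrac12d\delta\,(\tau_2-\tau_1)\qquad(\tau_2\ge\tau_1).
$$

Suppose $v$ is at a point of a gap with $r\ge(R+1)\nu$. By this inequality it leaves the gap within a bounded time, and only through the lower end. It never returns to such a point of that gap, since it would have to rise by $\nu$ inside the gap. The times in question are therefore covered by a bounded number of intervals of bounded length. The last claim follows from the continuity of $v$. ∎

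*Normal form.* Fix an odd $n$ and put

$$
\theta=\psi+s/n,\qquad v=1/n+\nu I,\qquad Y=(y,q).
$$

For bounded $I$ and $Y$, equations (15) and (6) become

$$
\psi_s=\nu I,\qquad I_s=\nu P-\nu^2\ell^{-2}DI+O(\nu^3),\qquad Y_s=\nu^2g+O(\nu^4),
$$

where

$$
P=-\ell^{-2}(Fh'\cos s+D/n),\qquad g=\big(q+ad_1h,\ -d_1q-ad_1^2h-U'(y-ah)\big).
$$

The functions $h$ and $D$ are evaluated at $\psi+s/n$. In this normal form, each remainder $O(\nu^k)$ is $\nu^k$ times a smooth function of $(\psi,I,Y,s,\nu)$ that is $2\pi$-periodic in $\psi$ and $2\pi n$-periodic in $s$.

By (3), the means of $P$ and $g$ over $s$ are $-V'(\psi)$ and $\bar g=(q,-d_1q-\bar U'(y))$, with

$$
V'(\psi)=\frac dn\Big[1-\operatorname{sgn}(h_n)\frac F{F_n}\sin n\psi\Big],\qquad
\bar U'(y)=(1+3\beta a^2\overline{h^2})\,y+\beta y^3 .
$$

Let $J$ be the operator that subtracts the mean over $s$ and then takes the primitive in $s$ with zero mean. Set

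$$
\begin{aligned}
\hat\psi&=\psi-\nu^2J^2P,\\
\hat I&=I-\nu JP+\nu^2I\,(\partial_\psi J^2P+\ell^{-2}JD),\\
\hat Y&=Y-\nu^2Jg+\nu^3I\,\partial_\psi J^2g .
\end{aligned}
$$

On differentiating in $s$, the oscillating terms cancel through order $\nu^2$ in the first two equations and through order $\nu^3$ in the third. Dropping the hats and returning to $\tau=\nu^2s$, we obtain

$$
\dot\psi=\nu^{-1}I+O(\nu),\qquad \dot I=-\nu^{-1}V'(\psi)-d\,I+O(\nu),\qquad \dot Y=\bar g(Y)+O(\nu^2). \tag{16}
$$

For the $n$ given by Lemma 5, our solution eventually has $|I|\le R+2$ and $|Y|\le C$.

*Confinement of the phase.* If $F<F_n$, then $V'\ge c>0$, and (16) contradicts the boundedness of $I$. So $F>F_n$.

Regard $\psi$ as a real variable. Since $V\to\pm\infty$ as $\psi\to\pm\infty$, there is a smallest point $\psi_*$ at which $V$ takes a chosen regular value. It satisfies $V'(\psi_*)>0$ and $V(\psi)<V(\psi_*)$ for all $\psi<\psi_*$.

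In the time $t=\tau/\nu$, the pair $(\psi,I)$ solves $\psi_t=I$, $I_t=-V'(\psi)$ up to an error $O(\nu)$. For this conservative system, the energy integral shows that an orbit starting at $\psi_*$ with $I\le0$ has $I\to-\infty$. It reaches $I\le-R-3$ within a time $T$ independent of its initial velocity. By reversibility, an orbit starting at $\psi_*$ with $I\ge0$ reaches $I\ge R+3$ within backward time $T$.

Gronwall's inequality and the bound $|I|\le R+2$ now show that our solution eventually avoids $\psi_*+2\pi\mathbb Z$. After a shift of $\psi$ by a multiple of $2\pi$, it stays in the fixed compact set

$$
K=\{\psi_*\le\psi\le\psi_*+2\pi,\ |I|\le R+2,\ |Y|\le C\}.
$$

*Existence of rotations.* Let $n$ be any odd number with $F_n<F$. Without its remainders, (16) has $2n$ equilibria $w_j=(\psi_j,0,0)$ in $K$. They lie at the $n$ minima and $n$ maxima of $V$, all non-degenerate.

Take the displacement of the full system over one period $2\pi n$ in $s$. Divide its $(\psi,I)$ components by $2\pi n\nu$ and its $Y$ components by $2\pi n\nu^2$. The result $\Delta(w,\nu)$ is smooth up to $\nu=0$, and

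$$
\Delta(w,0)=(I,-V'(\psi),\bar g(Y)),\qquad \Delta(w_j,\nu)=O(\nu^2).
$$

The implicit function theorem gives a locally unique periodic solution $w_j+\sigma_j$ with $\sigma_j=O(\nu^2)$. It is a $1:n$ rotation.

A shift of $s$ by $2\pi$ moves $\psi$ by $2\pi/n$, up to a small error. By local uniqueness, the $n$ solutions at the minima form one periodic orbit, and those at the maxima form another.

*Convergence.* For a small fixed $\lambda_2>0$, put

$$
L=\tfrac12I^2+V(\psi)+\nu\lambda_2IV'(\psi)+\tfrac12q^2+\bar U(y)+\lambda_2q\bar U'(y).
$$

Along (16) without its remainders,

$$
\begin{aligned}
\dot L={}&-(d-\lambda_2V'')I^2-\nu\lambda_2d\,IV'-\lambda_2V'^2\\
&-(d_1-\lambda_2\bar U'')q^2-\lambda_2d_1q\bar U'-\lambda_2\bar U'^2 .
\end{aligned}
$$

This gives (8) near $K$, uniformly in $\nu$. The remainders in (16) are $O(\nu)$ in $C^1$. The truncated field is $O(1/\nu)$ in $C^2$, while $\sigma_j=O(\nu^2)$. Thus all hypotheses of Lemma 4 hold.

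The Hessian of $L$ is positive definite at minima of $V$ and has one negative eigenvalue at maxima. So one of the two rotations is stable, the other has one unstable multiplier, and every solution remaining in $K$ converges to one of them.

By Lemmas 1 and 3, every solution is of type (S) or (R). This completes the proof of Theorem 2. ∎

### 4.4. Influence of mass ratio and non-linearity of spring

The thresholds (11) do not contain $\alpha$, so the non-linearity of the spring affects the classification only through $\mu_0$. The mass ratio is decisive. For $a=0$ we have $h=\cos\theta$, and only $F_1=2d_2$ is finite among the $F_n$. This is the threshold found in [5]. For $a>0$, all odd harmonics are present.

**Lemma 6.** *Let $0<a<1$ and*

$$
\rho=\frac\pi2\,\frac{\mathbf K(1-a)-\mathbf E(1-a)}{\mathbf E(a)} .
$$

*For every odd $n$ we have $(-1)^{(n-1)/2}h_n>0$ and $|h_{n+2}|<\exp(-2\rho)|h_n|$. Moreover, $|h_n|\sim k_a\,n^{-5/3}\exp(-n\rho)$ as $n\to\infty$, with $k_a>0$.*

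*Proof.* The inverse of $h$ on $[0,\pi/2]$ is

$$
\Theta(\zeta)=\frac1\ell\int_\zeta^1\sqrt{\frac{1-a+au^2}{1-u^2}}\,du .
$$

It extends analytically to the quadrant $\operatorname{Re}\zeta>0$, $\operatorname{Im}\zeta<0$, and continuously to its boundary. Put $\eta_*=\sqrt{(1-a)/a}$. As in the Schwarz–Christoffel formula, the argument of the integrand shows that $\Theta$ maps the four boundary pieces monotonically:

- $[1,\infty)$ onto the positive imaginary axis;
- $[0,1]$ onto $[0,\pi/2]$;
- the segment from $0$ to $-i\eta_*$ onto the segment from $\pi/2$ to $\pi/2+i\rho$;
- the ray from $-i\eta_*$ to $-i\infty$ onto the horizontal ray going right from $\pi/2+i\rho$.

The height $\rho$ is obtained by substituting $u=-i\eta_*\cos\varphi$. At infinity, $\Theta\sim i\sqrt a\,\zeta/\ell$. By the argument principle, $\Theta$ maps the quadrant conformally onto the open first quadrant with the set $\{\operatorname{Re}\theta\ge\pi/2,\ \operatorname{Im}\theta\le\rho\}$ removed.

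Hence $h$ extends to the half-strip $0\le\operatorname{Re}\theta\le\pi/2$, $\operatorname{Im}\theta\ge0$, with at most linear growth, and it is real on the imaginary axis. The function $p(t)=\operatorname{Re}h(\pi/2+it)$ vanishes for $t\le\rho$. It is positive for $t>\rho$, because these points are interior to the image of $\Theta$.

The corner at $\pi/2+i\rho$ has interior angle $3\pi/2$, and the upward direction lies strictly inside it. So $p(t)$ is asymptotic to a positive multiple of $(t-\rho)^{2/3}$ as $t\downarrow\rho$.

In the formula $h_n=\frac4\pi\operatorname{Re}\int_0^{\pi/2}h(\theta)\exp(in\theta)\,d\theta$, move the path to the two vertical sides of the half-strip. The left side contributes a purely imaginary number. The right side gives

$$
h_n=\frac4\pi(-1)^{(n-1)/2}\int_\rho^\infty p(t)\exp(-nt)\,dt .
$$

The sign and the ratio bound follow at once. The asymptotic formula follows from Watson's lemma. ∎

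Consequently, $F_n$ is asymptotic to a positive multiple of $n^{-1/3}\exp(n\rho)$. If $\rho\ge\ln3$, the thresholds are ordered as $F_1<F_3<F_5<\dots$.

## 5. Coexistence of solutions

Let $N_0(F)$ equal $1$ for $F<F_T$, $3$ for $F_T<F<F_I$, and $2$ for $F>F_I$.

To measure the basins, fix $M_0\ge2+d_1$. Draw the initial condition at $\tau=0$ uniformly, in the coordinates $(y,\dot y,\theta,v)$, from

$$
\Omega=\{|y|\le M_0,\ |\dot y|\le M_0,\ |v|\le M_0\}.
$$

This window includes the speeds of all the rotations.

**Theorem 3.** *Under the assumptions of Theorem 2, system (1) has exactly*

$$
N(F)=N_0(F)+2\,\#\{n\text{ odd}:F_n<F\}
$$

*attractors, and the union of their basins is open and has full measure. The function $N$ satisfies*

$$
N(F)=\rho^{-1}\big(\ln F+\tfrac13\ln\ln F\big)+O(1)\qquad(F\to\infty).
$$

*For $F\in\mathcal F$ and large $\mu$, the probability of reaching any given stable rotation from $\Omega$ lies between $c\mu^{-1/2}$ and $C\mu^{-1/2}$.*

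*Proof.* The count is read off from Theorem 2. The complement of the basins consists of the stable manifolds of finitely many saddles, so it has measure zero. For large $n$, the condition $F_n<F$ reads $n\rho-\frac13\ln n<\ln F+O(1)$. This gives the asymptotic formula.

For the lower bound on the probability, consider a stable rotation. Near it, the function $L$ of Section 4.3 has a uniformly non-degenerate minimum and decreases in the coordinates of Lemma 4. The basin therefore contains a ball of fixed radius in $(\psi,I,Y)$. Since $v=1/n+\nu I$, a small such ball lies in $\Omega$ and has volume at least $c\nu$.

For the upper bound, take a solution that starts in $\Omega$ and tends to a rotation. By Lemmas 1 and 3, it satisfies the bounds (R) from $\tau=0$. By Lemma 5, it spends at least one unit of the time interval $[0,T_1+1]$ in

$$
\Sigma=\{G\le C,\ |v|\ge\delta,\ r(|v|)<(R+1)\nu\}.
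$$

This set has volume $O(\nu)$. The divergence of (4) is $-d_1-D(\theta)/\ell^2$, which is bounded independently of $\mu$. By Liouville's formula, the preimage of $\Sigma$ at each time in $[0,T_1+1]$ also has volume $O(\nu)$. Integrating over time and applying Fubini's theorem gives the bound. ∎

As an illustration, take the parameters (2). The first terms of the expansions in $a$ give

$$
\bar D\approx0.0261,\quad h_1\approx1.006,\quad h_3\approx-0.0060,\quad h_5\approx1.08\cdot10^{-4},\quad\rho\approx1.56 .
$$

At high frequency, the first sectors of the plane $(f,\mu)$ are as follows.

| Approximate range of $f/\mu$ | Attractors added | Total |
|---|---|---|
| $0$ to $0.17$ | hanging pendulum | 1 |
| $0.17$ to $3.2$ | pair of $1:1$ rotations | 3 |
| $3.2$ to $4.7$ | pair of $1:3$ rotations | 5 |
| $4.7$ to $64$ | inverted pendulum | 6 |
| $64$ to $bF_7$ | pair of $1:5$ rotations | 8 |

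The ratios $1:1$ and $1:3$ are those of the pure rotations found in [14] at lower frequencies, although we have not shown that the branches are connected. The small basins agree qualitatively with the rare capture into rotation reported in [15].

## 6. Conclusions

We have determined all attractors of the Duffing oscillator with a suspended pendulum at high frequency, for amplitudes up to any fixed multiple of the frequency and away from explicit thresholds. In this range every motion tends to a periodic one, so there are no quasiperiodic or chaotic attractors. The reaction of the pendulum on its base produces rotations of every odd order. As a result, one fixed device has arbitrarily many attractors for suitable $f$ and $\mu$. If the pendulum carries more than a quarter of the total mass, stable tilted states appear as well.

For an absorber driven far above resonance, the hanging state is stable throughout this range. Away from the thresholds, it is the only attractor precisely when $F$ lies below $F_T$ and all the $F_n$. Local stability therefore gives no warning of the coexisting rotations.

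The frequency $\mu_0$ has not been estimated, and thin sectors around the threshold rays are excluded. Near the main resonances studied in [14], our results give only the region (10) and the bound on rotation. A complete classification inside those tongues remains open.

## References

[1] A. Stephenson, On induced stability, Phil. Mag. 15 (1908) 233–236.

[2] P. L. Kapitza, Dynamical stability of a pendulum when its point of suspension vibrates, Zh. Eksp. Teor. Fiz. 21 (1951) 588–597.

[3] I. I. Blekhman, Vibrational Mechanics, World Scientific, 2000.

[4] M. J. Clifford, S. R. Bishop, Rotating periodic orbits of the parametrically excited pendulum, Phys. Lett. A 201 (1995) 191–196.

[5] B. Horton, J. Sieber, J. M. T. Thompson, M. Wiercigroch, Dynamics of the nearly parametric pendulum, Int. J. Non-Linear Mech. 46 (2011) 436–442.

[6] J. A. Wright, M. Bartuccelli, G. Gentile, The effects of time-dependent dissipation on the basins of attraction for the pendulum with oscillating support, arXiv:1403.4996 (2014).

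[7] A. D. Morozov, L. P. Shilnikov, On nonconservative periodic systems close to two-dimensional Hamiltonian, J. Appl. Math. Mech. 47 (1983) 327–334.

[8] A. I. Neishtadt, Averaging, passage through resonances, and capture into resonance in two-frequency systems, Russian Math. Surveys 69 (2014) 771–843.

[9] H. Hatwal, A. K. Mallik, A. Ghosh, Forced nonlinear oscillations of an autoparametric system, Part 1, J. Appl. Mech. 50 (1983) 657–662.

[10] A. K. Bajaj, S. I. Chang, J. M. Johnson, Amplitude modulated dynamics of a resonantly excited autoparametric two degree-of-freedom system, Nonlinear Dyn. 5 (1994) 433–457.

[11] J. Warminski, K. Kecik, Instabilities in the main parametric resonance area of a mechanical system with a pendulum, J. Sound Vib. 322 (2009) 612–628.

[12] A. Zigelman, G. Israel, Y. Or, Y. Starosvetsky, Passive vibration-driven locomotion, arXiv:2602.16277 (2026).

[13] A note on the Kapitza pendulum: computational analysis incorporating the dynamics of the pendulum's supporting base, arXiv:2612.14771 (2026).

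[14] P. Brzeski, P. Perlikowski, S. Yanchuk, T. Kapitaniak, The dynamics of the pendulum suspended on the forced Duffing oscillator, J. Sound Vib. 331 (2012) 5347–5357; arXiv:1202.5937 (numerical values are quoted from the arXiv version).

[15] P. Brzeski, M. Lazarek, T. Kapitaniak, J. Kurths, P. Perlikowski, Basin stability approach for quantifying responses of multistable systems with parameters mismatch, Meccanica 51 (2016) 2713–2726.

[16] A. Ostrowski, H. Schneider, Some theorems on the inertia of general matrices, J. Math. Anal. Appl. 4 (1962) 72–84.

[17] A. N. Carvalho, J. A. Langa, An extension of the concept of gradient semigroups which is stable under perturbation, J. Differential Equations 246 (2009) 2646–2668.
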